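\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CF}{{\mathcal{F}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\CU}{{\mathcal{U}}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\Gr}{{\mathsf{Gr}}}
\newcommand{\IGr}{{\mathsf{IGr}}}
\newcommand{\LGr}{{\mathsf{LGr}}}
\newcommand{\GL}{{\mathsf{GL}}}
\newcommand{\SP}{{\mathsf{Sp}}}
\newcommand{\YD}{\mathrm{Y}}
\newcommand{\bfG}{{\mathbf{G}}}
\newcommand{\bfP}{{\mathbf{P}}}
\newcommand{\bfL}{{\mathbf{L}}}
\newcommand{\FS}{{\mathfrak{S}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

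\title[Duality on Lagrangian Grassmannians]{A short proof of duality for exceptional collections on Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fonarev's description of the graded left duals of the
Kuznetsov--Polishchuk blocks on Lagrangian Grassmannians. One induction on Young
diagrams yields both the duality and the exceptionality of the collections.
We also obtain Fonarev's resolutions of irreducible equivariant bundles by
truncating a Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}

An exceptional collection plays the same role in a derived category as a basis does
in a vector space with a bilinear form. Since this basis is only semiorthogonal,
the coordinates of an object are found by pairing it with a second basis, the
\emph{dual} exceptional collection. For computations one therefore wants to know
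both collections.

Beilinson~\cite{Bei} found such a pair on projective spaces, and Kapranov~\cite{Kap}
did so on Grassmannians. Write $\YD_{h,w}$ for the set of Young diagrams with at most
$h$ rows and at most $w$ columns, $\lambda^T$ for the transpose of a diagram $\lambda$,
and $\Sigma^\lambda$ for the Schur functor. If $\CU$ is the tautological subbundle on
$\Gr(h,h+w)$, then Kapranov's collection consists of the bundles $\Sigma^\lambda\CU^*$
with $\lambda\in\YD_{h,w}$, and its dual consists of the bundles
$\Sigma^{\lambda^T}\CU^\perp$.

Now let $V$ be a symplectic vector space of dimension $2n$ over a field $\kk$ of
characteristic zero. Put $\bfG=\SP(V)$, and let $\CU$ be the tautological subbundle on
the Lagrangian Grassmannian $X=\LGr(n,V)$. Here most of the bundles
$\Sigma^\lambda\CU^*$ are not exceptional. Kuznetsov and Polishchuk~\cite{KP} replace
them with their right duals $\CE^\lambda$ in the equivariant derived category.
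These objects are determined up to isomorphism by the conditions\footnote{We normalize
the shift as in~\cite[Section~2.5]{F22} and in the introduction of~\cite{F23},
so that $\CE^\lambda$ is a vector bundle.}
\begin{equation}\label{eq:def}
  \CE^\lambda\in\langle\Sigma^\mu\CU^*\mid\mu\subseteq\lambda\rangle_\bfG,
  \qquad
  \Ext^\bullet_\bfG(\CE^\lambda,\Sigma^\mu\CU^*)=
  \begin{cases}
    \kk & \text{if } \mu=\lambda,\\
    0 & \text{if } \mu\subsetneq\lambda.
  \end{cases}
\end{equation}
They showed that for each $0\leq h\leq n$ the $\CE^\lambda$ with
$\lambda\in\YD_{h,n-h}$ form an exceptional collection of vector bundles in the
ordinary derived category $D^b(X)$. Suitable twists of these $n+1$ \emph{blocks} make
up a full exceptional collection, as Fonarev proved in~\cite{F22}. Guseva and
Novikov~\cite{GN} have since proved fullness for all symplectic Grassmannians.

Put $\CF^\lambda=(\CE^\lambda)^*$. Our subject is the following theorem. The case
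$h+w=n$ is the main result of Fonarev's paper~\cite[Theorem~1]{F23}.

\begin{theo}[Theorem~\ref{thm:dual}]\label{thm:intro-dual}
  Let $0\leq h,w\leq n$ and $h+w\leq n+1$. The bundles $\CE^\lambda$,
  $\lambda\in\YD_{h,w}$, form an exceptional collection in $D^b(X)$, and the bundles
  $\CF^{\lambda^T}$ form its graded left dual.
\end{theo}

Fonarev's proof, the only earlier one we know of, passes through the isotropic
Grassmannian $\IGr(h,V)$. It uses an exceptional collection on that variety, a formula
from~\cite{F22} that produces the $\CF^\lambda$ from the dual of this collection by way
of a flag variety, and an argument with adjoint functors. It also relies on the theorem
that $\YD_{h,n-h}$ satisfies the block condition of~\cite{KP}, in order to pass from
equivariant to ordinary $\Ext$ groups.

We use none of these results. The idea is to test $\CE^\lambda$ against
$\Sigma^\mu\CU^*$ and $\Sigma^{\mu^T}\CU$ at the same time. For the first bundle, the
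$\bfG$-invariant part of $\Ext^\bullet$ is known by construction. For the second, all of
$\Ext^\bullet$ is invariant by the Borel--Bott--Weil theorem. Unless $\mu$ strictly
contains $\lambda$, an induction with the tautological exact sequence identifies the two
groups up to a shift, and so computes both. The remaining case follows from the symmetry
of $H^\bullet(X,\CF^\lambda\otimes\CF^{\mu^T})$ in its two factors.

Fonarev applied his theorem, together with several spectral sequences, to resolve
$\Sigma^\lambda\CU^*$ for $\lambda\in\YD_{h,n-h}$, see~\cite[Theorem~2]{F23}. We obtain
these resolutions directly, with no bound on the width of $\lambda$. The notation is
explained in Section~\ref{ssec:res}.

\begin{theo}[Theorem~\ref{thm:resol}]\label{thm:intro-resol}
  If $\lambda$ has at most $h\leq n$ rows, then $\Sigma^\lambda\CU^*$ has an equivariant
  left resolution with terms $\bigoplus_{\mu\in\mathrm{B}_{2t}}\CE^{\lambda/\mu}$,
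  where $0\leq t\leq h(h+1)/2$.
\end{theo}

The ingredients are known. The comparison of ordinary with equivariant $\Ext$ groups
is the principle behind~\cite{KP}. Lemma~\ref{lm:schur} is a case of the Schur complexes
of Akin, Buchsbaum and Weyman~\cite{ABW}. A sharper form of the computation in
Lemma~\ref{lm:bbw} appears in~\cite[Section~3.2.3]{F23}, where it serves to construct
the resolutions. The equality of subcategories at the end of the proof of
Theorem~\ref{thm:dual} is~\cite[Lemma~3.2]{F23}. Our model of $\CE^\lambda$ and our proof
of Theorem~\ref{thm:intro-resol} adapt the way Sam and Snowden~\cite{SS} treat finite
length modules over $S^\bullet(S^2\mathbb{C}^\infty)$; the resolutions are analogues of
the Littlewood complexes of~\cite{SSW}. Our contribution is the induction and the
symmetry argument of Section~\ref{ssec:main}.

Section~2 fixes the notation and derives three lemmas from classical representation
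theory. Section~3 proves the two theorems.

\section{Preliminaries}

We keep the notation $\kk$, $V$, $\bfG$, $X$, $\CU$ of the introduction. Greek letters
stand for Young diagrams, and $|\lambda|$ is the number of boxes of $\lambda$.

\subsection{Dual exceptional collections}
Angle brackets denote the strictly full triangulated subcategory generated by a set of
objects. Objects $E_\lambda\in D^b(X)$, $\lambda\in\YD_{h,w}$, form an \emph{exceptional
collection} if $\Ext^\bullet(E_\lambda,E_\lambda)=\kk$ and
$\Ext^\bullet(E_\lambda,E_\mu)=0$ for $\lambda\nsubseteq\mu$. As in~\cite{F23}, its
\emph{graded left dual} consists of the objects
$E^\circ_\mu\in\langle E_\lambda\mid\lambda\in\YD_{h,w}\rangle$ characterized by
\begin{equation*}
  \Ext^\bullet(E_\lambda,E^\circ_\lambda)=\kk[-|\lambda|],
  \qquad
  \Ext^\bullet(E_\lambda,E^\circ_\mu)=0\quad\text{for }\lambda\neq\mu.
\end{equation*}

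A subscript $\bfG$ refers to the bounded derived category of equivariant coherent
sheaves. For equivariant bundles $E$ and $F$, the space
$\Ext^\bullet(E,F)=H^\bullet(X,E^*\otimes F)$ is a $\bfG$-module. Since $\bfG$ is
linearly reductive,
\begin{equation}\label{eq:inv}
  \Ext^\bullet_\bfG(E,F)=\Ext^\bullet(E,F)^\bfG.
\end{equation}

\subsection{Equivariant bundles on Lagrangian Grassmannians}

\subsubsection{Schur functors and Schur complexes}
We normalize Schur functors by $\Sigma^{(p)}=S^p$. The Littlewood--Richardson
coefficients $c^\lambda_{\mu\nu}$ describe tensor products and skew Schur functors:
\begin{equation*}
  \Sigma^\mu\otimes\Sigma^\nu=\bigoplus_\lambda(\Sigma^\lambda)^{\oplus c^\lambda_{\mu\nu}},
  \qquad
  \Sigma^{\lambda/\mu}=\bigoplus_\nu(\Sigma^\nu)^{\oplus c^\lambda_{\mu\nu}}.
\end{equation*}
If $c^\lambda_{\mu\nu}\neq0$, then $\mu,\nu\subseteq\lambda$, $|\lambda|=|\mu|+|\nu|$,
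and $\lambda_1\leq\mu_1+\nu_1$; see~\cite[Section~2.3]{Wey}.

\begin{lemma}\label{lm:schur}
  For every diagram $\mu$ with $m$ boxes there is an equivariant exact sequence
  \begin{equation*}
    0\to\CC_m\to\cdots\to\CC_0\to\Sigma^\mu\CU^*\to0,
    \qquad
    \CC_i=\bigoplus_{\nu\subseteq\mu,\ |\nu|=i}\Sigma^{\nu^T}\CU\otimes\Sigma^{\mu/\nu}V.
  \end{equation*}
  In particular, $\CC_m=\Sigma^{\mu^T}\CU$.
\end{lemma}
\begin{proof}
  The complex $\CU\to V\otimes\CO$ is a locally split resolution of $\CU^*$. Its $m$-th
  tensor power resolves $(\CU^*)^{\otimes m}$, and the symmetric group $\FS_m$ acts on it
  by the sign rule. The $i$-th term is induced from the representation
  $(\CU^{\otimes i}\otimes\mathrm{sgn})\boxtimes V^{\otimes(m-i)}$ of
  $\FS_i\times\FS_{m-i}$. Apply the exact functor $\Hom_{\FS_m}(R_\mu,-)$, where $R_\mu$
  is the irreducible representation attached to $\mu$. The restriction of $R_\mu$ to
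  $\FS_i\times\FS_{m-i}$ contains $R_\nu\boxtimes R_\kappa$ with multiplicity
  $c^\mu_{\nu\kappa}$, and $R_\nu\otimes\mathrm{sgn}\simeq R_{\nu^T}$. By Frobenius
  reciprocity, the $i$-th term becomes $\CC_i$.
\end{proof}

\subsubsection{Borel--Bott--Weil}
For a diagram $\gamma$ with at most $n$ rows, the Borel--Bott--Weil
theorem~\cite[Chapter~4]{Wey} says the following. The cohomology
$H^\bullet(X,\Sigma^\gamma\CU)$ vanishes unless the numbers $|i-\gamma_i|$,
$1\leq i\leq n$, are positive and distinct. If they are, list them as
$a_1>\cdots>a_n$. The cohomology is then the irreducible $\bfG$-module of highest weight
$(a_1,\ldots,a_n)-(n,\ldots,1)$, placed in a single degree.

\begin{lemma}\label{lm:bbw}
  If $\alpha_1+\beta_1\leq n+1$, then $\bfG$ acts trivially on
  $\Ext^\bullet(\Sigma^\alpha\CU^*,\Sigma^\beta\CU)$.
\end{lemma}
\begin{proof}
  Every summand $\Sigma^\gamma\CU$ of $\Sigma^\alpha\CU\otimes\Sigma^\beta\CU$ has
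  $0\leq\gamma_i\leq n+1$, so $|i-\gamma_i|\leq n$ for $1\leq i\leq n$. If these $n$
  numbers are positive and distinct, they are $1,\ldots,n$ in some order, and the highest
  weight is zero.
\end{proof}

\subsubsection{The bundles of Kuznetsov and Polishchuk}\label{sssec:kp}
We need two properties of $\CE^\lambda$, both internal to the equivariant category.
They are known from~\cite{KP}, and the second is just the defining relation of a right
dual collection. We check them on an explicit model, which will also give
Theorem~\ref{thm:intro-resol}.

The stabilizer $\bfP\subset\bfG$ of a Lagrangian subspace $U\subset V$ is the semidirect
product of $\bfL=\GL(U)$ and the vector group $S^2U$. Taking the fiber at $U$ identifies
equivariant coherent sheaves on $X$ with finite-dimensional $\bfP$-modules. These are the
same as finite-dimensional $\bfL$-equivariant modules over the polynomial ring
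$A=S^\bullet(S^2U)$.

Split a rational $\bfL$-module $M$ as $M_+\oplus M_-$, where $M_+$ is the sum of the
submodules $\Sigma^\nu U^*$ with $\nu$ a Young diagram, and $M_-$ is the sum of all other
irreducible submodules. The adjunction
$\Hom_\bfL(\Sigma^\mu U\otimes M,\Sigma^\nu U^*)=\Hom_\bfL(M,\Sigma^\mu U^*\otimes\Sigma^\nu U^*)$
gives, for $\lambda$ with at most $n$ rows,
\begin{equation}\label{eq:plus}
  (\Sigma^\mu U\otimes M_-)_+=0,
  \qquad
  (\Sigma^\mu U\otimes\Sigma^\lambda U^*)_+\simeq\Sigma^{\lambda/\mu}U^*.
\end{equation}
If $M$ is an equivariant $A$-module, the first formula shows that $M_-$ is a submodule.
Thus $M\mapsto M_+=M/M_-$ is an exact functor from equivariant $A$-modules to themselves.
Put
\begin{equation*}
  E^\lambda=(A\otimes\Sigma^\lambda U^*)_+.
\end{equation*}

\begin{lemma}\label{lm:kp}
  Let $\lambda$ and $\mu$ have at most $n$ rows. Then $\CE^\lambda$ is the equivariant
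  bundle with fiber $E^\lambda$, and the following hold.
  \begin{enumerate}
    \item[(a)] $\CE^\lambda$ has an equivariant filtration whose factors are one copy of
      $\Sigma^\lambda\CU^*$ and some bundles $\Sigma^\nu\CU^*$ with $\nu\subsetneq\lambda$.
    \item[(b)] $\Ext^\bullet_\bfG(\CE^\lambda,\Sigma^\mu\CU^*)$ equals $\kk$ if
      $\mu=\lambda$ and vanishes otherwise.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since (a) and (b) imply~\eqref{eq:def}, it suffices to check them for the module
  $E^\lambda$. The degree $t$ part of $A$ is a finite sum of modules $\Sigma^\kappa U$ with
  $|\kappa|=2t$. So~\eqref{eq:plus} shows that $E^\lambda$ is finite-dimensional, with the
  composition factors listed in~(a).

  For a $\bfP$-module $M$ with $M=M_+$ we have
  $\Hom_\bfP(E^\lambda,M)=\Hom_\bfL(\Sigma^\lambda U^*,M)$. This gives (b) in degree zero,
  and shows that $E^\lambda$ is projective among such modules. A class of degree $i>0$ is
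  represented by an exact sequence of $\bfP$-modules
  \begin{equation*}
    0\to\Sigma^\mu U^*\to M_i\to\cdots\to M_1\to E^\lambda\to0.
  \end{equation*}
  This sequence maps to its image under $(-)_+$ by the identity on both ends, so the two
  represent the same class. The surjection $(M_1)_+\to E^\lambda$ splits, so the class is
  zero.
\end{proof}

\section{Main results}

\subsection{The duality theorem}\label{ssec:main}
Fix $0\leq h,w\leq n$ with $h+w\leq n+1$.

\begin{theorem}\label{thm:dual}
  The bundles $\CE^\lambda$, $\lambda\in\YD_{h,w}$, form an exceptional collection in
  $D^b(X)$, and the bundles $\CF^{\lambda^T}$ form one for the opposite order. The two
  collections generate the same subcategory, and for $\lambda,\mu\in\YD_{h,w}$
  \begin{equation}\label{eq:dual}
    \Ext^\bullet(\CE^\lambda,\CF^{\mu^T})=
    \begin{cases}
      \kk[-|\lambda|] & \text{if } \lambda=\mu,\\
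      0 & \text{otherwise.}
    \end{cases}
  \end{equation}
\end{theorem}

The proof rests on the following induction.

\begin{lemma}\label{lm:key}
  Let $\lambda,\mu\in\YD_{h,w}$, and suppose that $\lambda=\mu$ or $\lambda\nsubseteq\mu$.
  Then
  \begin{equation*}
    \Ext^\bullet(\CE^\lambda,\Sigma^\mu\CU^*)\simeq
    \Ext^\bullet(\CE^\lambda,\Sigma^{\mu^T}\CU)[|\mu|]\simeq
    \begin{cases}
      \kk & \text{if } \lambda=\mu,\\
      0 & \text{if } \lambda\nsubseteq\mu.
    \end{cases}
  \end{equation*}
\end{lemma}
\begin{proof}
  Fix $\lambda$ and use induction on $m=|\mu|$. Every $\nu\subsetneq\mu$ satisfies
  $\lambda\nsubseteq\nu$, so $\Ext^\bullet(\CE^\lambda,\Sigma^{\nu^T}\CU)=0$ by the
  induction hypothesis. (For $m=0$ there is no such $\nu$.) Hence
  $\Ext^\bullet(\CE^\lambda,-)$ vanishes on the terms $\CC_i$, $i<m$, of the sequence in
  Lemma~\ref{lm:schur}. The connecting maps give an isomorphism of $\bfG$-modules
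  \begin{equation*}
    \Ext^\bullet(\CE^\lambda,\Sigma^\mu\CU^*)\simeq
    \Ext^\bullet(\CE^\lambda,\Sigma^{\mu^T}\CU)[m].
  \end{equation*}
  By Lemma~\ref{lm:kp}(a), $\CE^\lambda$ is filtered by bundles $\Sigma^\alpha\CU^*$ with
  $\alpha_1\leq w$, while $(\mu^T)_1\leq h$. By Lemma~\ref{lm:bbw} and complete
  reducibility, $\bfG$ acts trivially on the right-hand side. It therefore acts trivially
  on the left-hand side, which by~\eqref{eq:inv} equals
  $\Ext^\bullet_\bfG(\CE^\lambda,\Sigma^\mu\CU^*)$. Now apply Lemma~\ref{lm:kp}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
  Suppose first that $\lambda=\mu$ or $\lambda\nsubseteq\mu$. Filter $\CE^\mu$ and
  $\CF^{\mu^T}$ using Lemma~\ref{lm:kp}(a) and its dual. By Lemma~\ref{lm:key}, the functor
  $\Ext^\bullet(\CE^\lambda,-)$ vanishes on the factors $\Sigma^\nu\CU^*$ and
  $\Sigma^{\nu^T}\CU$ with $\nu\subsetneq\mu$. Hence
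  \begin{align*}
    \Ext^\bullet(\CE^\lambda,\CE^\mu)&\simeq\Ext^\bullet(\CE^\lambda,\Sigma^\mu\CU^*),\\
    \Ext^\bullet(\CE^\lambda,\CF^{\mu^T})&\simeq\Ext^\bullet(\CE^\lambda,\Sigma^{\mu^T}\CU),
  \end{align*}
  and the same lemma computes the right-hand sides. The first line shows that the
  $\CE^\lambda$ form an exceptional collection. The second proves~\eqref{eq:dual} except
  when $\lambda\subsetneq\mu$.

  Our assumptions are symmetric in $h$ and $w$, so both conclusions hold for $\YD_{w,h}$
  as well. Dualizing the first, we see that the $\CF^{\lambda^T}$ form an exceptional
  collection for the opposite order. If $\lambda\subsetneq\mu$, then
  $\mu^T\nsubseteq\lambda^T$, and the second gives
  \begin{equation*}
    \Ext^\bullet(\CE^\lambda,\CF^{\mu^T})
    =H^\bullet(X,\CF^\lambda\otimes\CF^{\mu^T})
    =\Ext^\bullet(\CE^{\mu^T},\CF^\lambda)=0.
  \end{equation*}
  This completes the proof of~\eqref{eq:dual}.

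  Finally, we show by induction on $d$ that the four families
  \begin{equation*}
    \CE^\lambda,\quad\Sigma^\lambda\CU^*,\quad\Sigma^{\lambda^T}\CU,\quad\CF^{\lambda^T}
    \qquad(\lambda\in\YD_{h,w},\ |\lambda|\leq d)
  \end{equation*}
  generate the same subcategory $\CT_d\subseteq D^b(X)$, starting from $\CT_{-1}=0$.
  Indeed, for $|\lambda|=d$, Lemmas~\ref{lm:kp}(a) and~\ref{lm:schur} show that the four
  objects are isomorphic modulo $\CT_{d-1}$, up to shifts. Taking $d=hw$ finishes the proof.
\end{proof}

\subsection{Resolutions of irreducible bundles}\label{ssec:res}
Following~\cite{F23}, call a diagram $\mu$ \emph{balanced} if $\mu_i=(\mu^T)_i+1$ whenever
$\mu_i\geq i$. Write $\mathrm{B}_{2t}$ for the set of balanced diagrams of size $2t$, and put
\begin{equation*}
  \CE^{\lambda/\mu}=\bigoplus_\nu(\CE^\nu)^{\oplus c^\lambda_{\mu\nu}}.
\end{equation*}
We use the classical decomposition~\cite[Proposition~2.3.9]{Wey}
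\begin{equation}\label{eq:plethysm}
  \Lambda^t(S^2U)\simeq\bigoplus_{\mu\in\mathrm{B}_{2t}}\Sigma^\mu U.
\end{equation}

\begin{theorem}\label{thm:resol}
  For every diagram $\lambda$ with at most $h\leq n$ rows there is a $\bfG$-equivariant
  exact sequence
  \begin{equation*}
    0\to\bigoplus_{\mu\in\mathrm{B}_{h(h+1)}}\CE^{\lambda/\mu}\to\cdots\to
    \bigoplus_{\mu\in\mathrm{B}_4}\CE^{\lambda/\mu}\to
    \bigoplus_{\mu\in\mathrm{B}_2}\CE^{\lambda/\mu}\to
    \CE^\lambda\to\Sigma^\lambda\CU^*\to0.
  \end{equation*}
\end{theorem}
\begin{proof}
  Put $W_t=\Lambda^t(S^2U)\otimes\Sigma^\lambda U^*$. The Koszul complex
  $A\otimes W_\bullet$ is an equivariant resolution of the $A$-module $\Sigma^\lambda U^*$.
  Applying the exact functor $(-)_+$ gives another resolution of the same module.
  By~\eqref{eq:plus} and~\eqref{eq:plethysm}, its $t$-th term is
  \begin{equation*}
    (A\otimes W_t)_+=\bigl(A\otimes(W_t)_+\bigr)_+\simeq
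    \bigoplus_{\mu\in\mathrm{B}_{2t}}(A\otimes\Sigma^{\lambda/\mu}U^*)_+.
  \end{equation*}
  By Lemma~\ref{lm:kp}, this is the fiber of
  $\bigoplus_{\mu\in\mathrm{B}_{2t}}\CE^{\lambda/\mu}$. Only $\mu\subseteq\lambda$
  contribute, and a balanced diagram with at most $h$ rows lies in $\YD_{h,h+1}$.
  So the terms with $2t>h(h+1)$ vanish.
\end{proof}

\begin{example}
  Let $n\geq2$ and $\lambda=(3,3)$. The balanced subdiagrams of $\lambda$ are
  $\varnothing$, $(2)$, $(3,1)$ and $(3,3)$, and the resolution reads
  \begin{equation*}
    0\to\CO\to\CE^{(2)}\to\CE^{(3,1)}\to\CE^{(3,3)}\to\Sigma^{(3,3)}\CU^*\to0.
  \end{equation*}
\end{example}

\begin{thebibliography}{99}

\bibitem{ABW}
K.~Akin, D.~A.~Buchsbaum, J.~Weyman,
\emph{Schur functors and Schur complexes},
Adv. Math. \textbf{44} (1982), 207--278.

\bibitem{Bei}
A.~Beilinson,
\emph{Coherent sheaves on $\mathbb{P}^n$ and problems in linear algebra},
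Funktsional. Anal. i Prilozhen. \textbf{12} (1978), no.~3, 68--69.

\bibitem{F22}
A.~Fonarev,
\emph{Full exceptional collections on Lagrangian Grassmannians},
Int. Math. Res. Not. IMRN (2022), no.~2, 1081--1122.
Numbering as in arXiv:1911.08968.

\bibitem{F23}
A.~Fonarev,
\emph{Dual exceptional collections on Lagrangian Grassmannians},
Sb. Math. \textbf{214} (2023), no.~12, 1779--1800.
Numbering as in arXiv:2301.02941.

\bibitem{GN}
L.~Guseva, A.~Novikov,
\emph{Full exceptional collections on the isotropic Grassmannians},
arXiv:2505.13005.

\bibitem{Kap}
M.~Kapranov,
\emph{On the derived categories of coherent sheaves on some homogeneous spaces},
Invent. Math. \textbf{92} (1988), 479--508.

\bibitem{KP}
A.~Kuznetsov, A.~Polishchuk,
\emph{Exceptional collections on isotropic Grassmannians},
J. Eur. Math. Soc. \textbf{18} (2016), no.~3, 507--574.

\bibitem{SS}
S.~V~Sam, A.~Snowden,
\emph{Stability patterns in representation theory},
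Forum Math. Sigma \textbf{3} (2015), e11.

\bibitem{SSW}
S.~V~Sam, A.~Snowden, J.~Weyman,
\emph{Homology of Littlewood complexes},
Selecta Math. (N.S.) \textbf{19} (2013), 655--698.

\bibitem{Wey}
J.~Weyman,
\emph{Cohomology of vector bundles and syzygies},
Cambridge Tracts in Mathematics, vol.~149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
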